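\documentclass[11pt]{article}
\usepackage{amsmath,amssymb,amsthm,enumitem,hyperref}
\usepackage[margin=1.1in]{geometry}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\HH}{\mathbb{H}}
\newcommand{\D}{\mathbb{D}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\M}{\mathcal{M}}
\newcommand{\LL}{\mathcal{L}}
\newcommand{\pa}{\partial}
\newcommand{\cc}{\mathbf{c}}
\newcommand{\lp}{\mu^{\mathrm{lp}}}
\newcommand{\eps}{\varepsilon}
\newcommand{\til}{\widetilde}
\newcommand{\ha}{\widehat}
\newcommand{\sem}{\setminus}
\newcommand{\lin}{\overline}
\DeclareMathOperator{\Cont}{Cont}
\DeclareMathOperator{\diam}{diam}
\DeclareMathOperator{\dist}{dist}

\theoremstyle{plain}
\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Corollary}[Theorem]{Corollary}
\newtheorem{Proposition}[Theorem]{Proposition}
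\theoremstyle{definition}
\newtheorem{Definition}[Theorem]{Definition}
\newtheorem{Remark}[Theorem]{Remark}
\numberwithin{equation}{section}

\begin{document}
\title{Rooted SLE Loop Measures in Riemann Surfaces}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We extend Zhan's theorem on rooted SLE$_\kappa$ loop measures from the Riemann sphere to every compact Riemann surface, with or without border, for all $\kappa\in(0,8)$. First, we prove that the chordal SLE$_\kappa$ measure in a bordered surface, defined through the Brownian loop measure, has finite mass. For $\kappa\le4$ this settles the chordal case of a conjecture of Lawler, in every finite connectivity and every genus. Second, we show that the rooted loop measures satisfy the conformal Markov property, space-time homogeneity, reversibility and conformal covariance, and give finite mass to big loops. The first and last of these properties determine them up to a constant. Third, we deduce that the non-contractible loops in a closed surface have finite unrooted measure. Finally, we show that for $\kappa\in(8/3,6)$ the finiteness of big loops fails in some infinitely connected domains.
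\end{abstract}

\tableofcontents

\section{Introduction}
\subsection{Overview}
The Schramm-Loewner evolution SLE$_\kappa$ (\cite{Sch}) is the family of random curves in simply connected domains singled out by the conformal Markov property (CMP): given an initial segment, the rest of the curve is again an SLE$_\kappa$ in what is left of the domain. We consider $\kappa\in(0,8)$, and write
\[ d=1+\frac\kappa8,\qquad h=\frac{6-\kappa}{2\kappa},\qquad \cc=\frac{(6-\kappa)(3\kappa-8)}{2\kappa} \]
for the dimension, the boundary exponent and the central charge.

The loop versions of SLE are infinite measures. Werner (\cite{Wer}) constructed one for $\kappa=8/3$, Kontsevich and Suhov (\cite{KS}) predicted one for each $\cc\le1$, and Benoist and Dub\'edat (\cite{BD}) treated $\kappa=2$. Zhan (\cite{Z}) then constructed loop measures for all $\kappa\in(0,8)$. His main theorem concerns loops in the sphere $\ha\C$ rooted at a point. It states that their measure satisfies the CMP, space-time homogeneity, reversibility, M\"obius covariance and finiteness of big loops, and is characterized by the first and last of these properties. The unrooted measure has since been described by conformal welding (\cite{AHS,ACSW}), and for $\kappa\le4$ it has been characterized by conformal restriction (\cite{BJ,CG}).

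Less is known about rooted loops in other surfaces. In \cite[Section 5]{Z} the unrooted measure is transported to surfaces whose Brownian loop measure satisfies one of two hypotheses. The rooted measure is considered there only in planar domains, and its CMP is obtained under a finiteness assumption, which holds when $\cc\le0$ (\cite[Remark 5.5]{Z}). The difficulty is that after an initial segment has been drawn, the loop must continue as a chordal SLE in a surface that is not simply connected. This chordal measure is defined by weighting with Brownian loops, and when $\cc>0$, that is for $\kappa\in(8/3,6)$, the weight is unbounded. If its total mass, the partition function, were infinite, there would be no conditional law for the CMP to refer to.

Lawler (\cite{Law}) proved that the partition function of a planar domain is finite if $\kappa\le8/3$, or if $\kappa\le4$ and the domain is doubly connected. He conjectured that it is finite for all $\kappa\le4$. Dub\'edat (\cite{Dub-loc}) proved finiteness in bordered surfaces for $\kappa\le8/3$. The strongest results we know for $\cc>0$ are those of Aru and Bordereau (\cite{AB}), which concern finitely connected planar domains. They treat $\kappa=4$ using the Gaussian free field, and $\kappa\in(8/3,4]$ using conformal loop ensembles, the latter when both end points lie on one boundary component. To our knowledge, the following cases have remained open:
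\begin{itemize}
\item $\kappa\in(8/3,4)$, with end points on different components, in connectivity at least three;
\item $\kappa\in(4,6)$ in general finitely connected domains;
\item every $\kappa$ with $\cc>0$ in positive genus.
\end{itemize}

\subsection{Main results}
We prove that all six parts of Zhan's theorem hold in every compact surface. Here is an informal statement; the precise one is Theorem \ref{Thm-loop}.

\begin{Theorem}\label{short}
Let $\kappa\in(0,8)$. Let $S$ be the interior of a compact Riemann surface of any genus, with or without border, equipped with a smooth conformal metric. There are nonzero $\sigma$-finite measures $\mu^1_{S;z}$, $z\in S$, on loops in $S$ rooted at $z$, with the following properties.
\begin{enumerate}[label=(\roman*)]
\item ({\bf Conformal Markov property}) Given the loop up to a nontrivial stopping time at which it has not closed, the rest is a chordal SLE$_\kappa$ curve in the remaining surface.
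\item ({\bf Space-time homogeneity}) If the root is distributed according to area, and the loop is parametrized by Minkowski content, then the measure is invariant under every time shift.
\item ({\bf Reversibility}) Time reversal preserves $\mu^1_{S;z}$.
\item ({\bf Conformal covariance}) A conformal map $f$ from $S$ onto $S'$ sends $\mu^1_{S;z}$ to $|f'(z)|^{2-d}\mu^1_{S';f(z)}$.
\item ({\bf Finiteness of big loops}) For $r>0$, both (a) the loops of diameter $>r$ and (b) the loops of Minkowski content $>r$ have finite measure.
\item ({\bf Uniqueness}) Every measure satisfying (i) and (v.a) is a multiple of $\mu^1_{S;z}$.
\end{enumerate}
\end{Theorem}

For $S=\ha\C$ this is Zhan's measure, whose properties we use as an input. The definition of $\mu^1_{S;z}$ follows his method of transport by Brownian loops, and (ii)--(iv) are direct consequences of it. The substance of the theorem lies in (i), (v) and (vi), which rest on the next result (see Definition \ref{Def-chordal} and Theorem \ref{Thm-chordal}).

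\begin{Theorem}\label{short2}
Let $\kappa\in(0,8)$, and let $a,b$ be distinct border points of a compact bordered Riemann surface. If $\kappa>4$, suppose that they lie on the same border circle. Then the chordal SLE$_\kappa$ measure from $a$ to $b$ has finite mass.
\end{Theorem}

In particular, Lawler's conjecture holds for any two boundary points of any finitely connected domain. We also obtain that the unrooted loop measure is locally finite (Corollary \ref{Cor-unrooted}). When $\cc>0$, the assumption of finite topology cannot be dropped from Theorem \ref{short} (Proposition \ref{Prop-infinite}).

For $\kappa<6$ we prove Theorem \ref{short2} by bounding the mass of each homotopy class by a constant times the partition function of its lift to the universal covering. We cut the curve into steps of a fixed size, and compare each step with SLE in the covering from which all lifts of the past have been removed. A Brownian loop enters the comparison only at the first step that it meets. The total error is therefore bounded, however many steps there are. The resulting bound decays exponentially in the word length of the class, while the number of classes containing a simple arc grows polynomially. For $\kappa\ge6$ we have $h\le0$, and there is no such decay. We then lift to planar coverings instead, and show that SLE is unlikely to cross many prescribed quadrilaterals.

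Several ingredients come from earlier work. In the annulus, SLE in the complement of the translates of its past is Lawler's ``locally chordal SLE'' (\cite{Law}; see also \cite{whole}). The use of the monotonicity of the Poisson kernel comes from the theory of multiple SLE (\cite{KL}). The count of simple arcs is that of Birman and Series (\cite{BS}). The crossing estimate is derived from the multi-point bound of Rezaei and Zhan (\cite{RZ}).

We point out two limits of our results. As in \cite{Z}, the loop measures are carried by loops that have a planar neighborhood. This is no restriction if $\kappa\le4$ or if $S$ has genus zero, but for $\kappa>4$ we do not construct loops whose self-touchings fill a handle. Also, we do not treat the version of Lawler's conjecture with interior end points.

Section \ref{Sec-prelim} contains notation, quoted results and two estimates. Section \ref{Sec-distortion} records a local form of the restriction property. Theorems \ref{short2} and \ref{short} are proved in Sections \ref{Sec-chordal} and \ref{Sec-loop}, respectively. The appendix contains the infinitely connected example.

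\section{Preliminaries}\label{Sec-prelim}
\subsection{Symbols and notation}\label{Sec-symbols}
We write $\HH$ for the upper half-plane, $\D$ for the unit disc, $B(z;r)$ for an open disc, and $A$ for area. For a measure $\mu$, the symbol $f\cdot\mu$ means weighting by a function, and $f(\mu)$ means the image under a map. Curves are taken modulo increasing reparametrization. Following \cite{Z}, $\K_\tau(\gamma)$ is the curve $\gamma$ stopped at $\tau$, and $\beta\oplus\eta$ is a concatenation. The measure $\mu\oplus\nu$ is obtained by sampling $\beta$ from $\mu$, then $\eta$ from the kernel $\nu(\beta,\cdot)$, and concatenating. A stopping time is nontrivial if it is strictly later than the initial time.

A \emph{finite surface} is the interior $S$ of a connected compact Riemann surface $\lin S$. It is \emph{closed} if the border $\pa S$ is empty, and \emph{bordered} otherwise. If the trace of a non-constant curve is removed from $S$, then each remaining component $S'$ is a bordered finite surface whose border consists of prime ends, and the inclusion extends continuously to a map $\lin{S'}\to\lin S$. A \emph{quadrilateral of length $l$} is a conformal image of $(0,l)\times(0,1)$. The horizontal edges give its \emph{sides}, and the vertical edges its \emph{ends}.

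For simply connected $D$, let $\mu^\#_{D;a\to b}$ be the law of chordal SLE$_\kappa$, and $H_D(a,b)$ the boundary Poisson kernel, normalized by $H_\HH(x,y)=(x-y)^{-2}$. The kernel depends on boundary coordinates at $a$ and $b$. When two surfaces are identified near a marked point, we use the same coordinate there for both. With this convention $H_D$ is increasing in $D$. We drop the marked points from the notation when they are clear.

Let $S$ be bordered, and let $\gamma:[0,T]\to\lin S$ be a curve from $a\in\pa S$ to $b\in\pa S$ that visits $b$ only at time $T$. For $t<T$, let $S_t$ be the component of $S\sem\gamma[0,t]$ adjacent to $b$. We call $\gamma$ a \emph{Loewner curve} if $S_t$ is strictly decreasing and, for each $t<T$, $\gamma|_{[t,T]}$ is the image of a continuous curve in $\lin{S_t}$. The initial point $a_t$ of that curve is the \emph{tip}.

By \cite[Theorem 1.1]{Yuan}, the Loewner curves from $0$ to $\infty$ in $\HH$ are exactly those generated by a continuous driving function, and each is a locally uniform limit of simple arcs. The tip is then determined by $\gamma|_{[0,t]}$: it is the limit, as $s\uparrow t$, of the prime ends of $S_t$ that lie over points of $S_s$. Loewner curves are preserved by conformal embeddings of a neighborhood of the curve that respect the border, and by lifting to coverings. Indeed, in both cases the resulting inclusions of remaining domains extend continuously to the prime ends visited by the future of the curve. In particular the tips correspond.

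\subsection{Brownian loop measure}
Let $\Sigma$ be a closed surface with a smooth conformal metric. Let $\mathbb W^t_x$ be the measure on Brownian bridges from $x$ to $x$ of duration $t$, whose mass is the heat kernel $p_t(x,x)$. The Brownian loop measure (\cite{LW,Wer}) is the measure on unrooted loops induced by
\[ \lp_\Sigma=\int_0^\infty\frac{dt}t\int_\Sigma \mathbb W^t_x\,A(dx). \]
The same formula, with killing at the border, defines $\lp_S$ in any Riemann surface. These measures are conformally invariant and compatible with restriction to subdomains. Let $\LL(K,F)$ be the set of loops that meet both $K$ and $F$, and put $m_S(K,F)=\lp_S(\LL(K,F))$. With this normalization, which is that of \cite{LW,Law,BJ}, the coefficient in restriction formulas is $\cc/2$, where \cite{Z} writes $\cc$.

Since Brownian motion lifts to coverings, we have the following rule. If $\pi:\Omega\to S$ is a covering and $E$ is a set of contractible loops in $\Omega$, then
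\begin{equation}\label{cover}
\pi(\lp_\Omega|_E)=n_E\cdot\lp_S,\qquad n_E(\omega):=\#\{\text{lifts of $\omega$ that belong to }E\}.
\end{equation}

\begin{Lemma}\label{Lem-BL}
Fix $\Sigma$ and $\eps>0$. Let $J(\omega)$ be the largest number of non-overlapping subarcs of the loop $\omega$ with diameter at least $\eps$. If $F\subset\Sigma$ is a continuum of diameter at least $\delta\in(0,1/10)$, then
\[ \int J\,d\lp_{\Sigma\sem F}\le C(\Sigma,\eps,\delta),\qquad \lp_{\Sigma\sem F}(J\ge1)\le C(\Sigma,\eps)\log\log(1/\delta). \]
\end{Lemma}
\begin{proof}
We may assume that $\delta$ is small. From any starting point, Brownian motion comes within $\delta/4$ of a given point of $F$ before time $1/2$ with probability at least a constant over $\log(1/\delta)$. With probability bounded below, it then hits $F$ within a further time $1/2$, by closing a loop around that point. So it avoids $F$ during $[0,s]$ with probability at most $2e^{-\lambda s}$, where $\lambda=c_0/\log(1/\delta)$ and $c_0=c_0(\Sigma)>0$.

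Let $J_s'$ be the number of successive displacements of size $\eps/8$ completed by time $s$. The Gaussian bound for exit times and the strong Markov property give $\EE_x[(J'_s)^2]\le Cs^4$ for all $s>0$. For a rooted loop of duration $t$, $J$ is at most the sum of the values of $J'_{t/2}$ for the loop and for its reversal. Using $p_{t/2}\le C(1+1/t)$ and the Cauchy-Schwarz inequality, we get
\[ \mathbb W^t_x[J;\ \omega\cap F=\emptyset]\le C(1+1/t)\,t^2e^{-\lambda t/4}. \]
Integration against $dt/t$ gives the first bound, and shows that durations $t\le1$ contribute at most $C(\Sigma,\eps)$. The loops with $t>1$ that avoid $F$ have mass at most $C\int_1^\infty e^{-\lambda t/2}dt/t\le C\log(1/\lambda)$.
\end{proof}

We call $(\Sigma,\eps)$ a \emph{frame} for a bordered finite surface $S$ if the following hold: $S$ is a subdomain of $\Sigma$, the inclusion extends continuously to $\lin S$, all balls of radius $2\eps$ in $\Sigma$ are topological discs, and every component of $\Sigma\sem S$ has diameter greater than $4\eps$. Gluing a disc to each border circle produces a frame. A Jordan curve in $S$ that lies in a ball of radius $2\eps$ cannot surround a component of $\Sigma\sem S$ in that ball. Hence
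\begin{equation}\label{sc}
\text{every component of the intersection of $S$ with such a ball is simply connected.}
\end{equation}
In particular $J\ge1$ for non-contractible loops in $S$. A frame for $S$ is also a frame for every remaining surface $S_t$ of a Loewner curve, because the curve is attached to $\pa S$.

Now let $S$ be a finite surface. Let $K\subset S$ be a non-degenerate continuum, and let $F\subset S\sem K$ be closed in $S$ and contain a non-degenerate continuum. We define a finite number $\Lambda_S(K,F)$ as follows.
\begin{itemize}
\item If $S$ is bordered, then $\Lambda_S=m_S$.
\item If $S=\ha\C$, then $\Lambda_S$ is the M\"obius invariant quantity of Field and Lawler (\cite{FL}), namely $\lim_{r\downarrow0}[m_{\{|z|>r\}}(K,F)-\log\log(1/r)]$.
\item If $S$ is closed with positive genus, give it the metric of constant curvature and unit area, and let $E_0$ be the set of loops whose diameter exceeds half that of $S$. Put
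\[ \Lambda_S(K,F)=\lp_S(\LL(K,F)\sem E_0)-\lp_S(E_0\sem\LL(K,F)). \]
\end{itemize}
In the last case both terms are finite by Lemma \ref{Lem-BL}. Indeed, all loops counted have diameter bounded below. Those in the second term miss $K$ or $F$, and those in the first miss one of two small discs around a pair of points at maximal distance. In all cases $\Lambda_S$ is conformally invariant, and
\begin{align}
\Lambda_S(K,S\sem U')&=\Lambda_S(K,S\sem U)+m_U(K,U\sem U'),&&K\subset U'\subset U;\label{Lambda1}\\
\Lambda_S(K',F)&=\Lambda_S(K,F)+m_{S\sem K}(K',F),&&K\subset K'.\label{Lambda2}
\end{align}

\subsection{SLE loop measures in the sphere}
Let $\M_\gamma$ be the $d$-dimensional Minkowski content measure on $\gamma$, and $\Cont(\gamma)$ its mass. Under a conformal map $f$ it is weighted by $|f'|^d$ (\cite[Lemma 2.6]{Z}), so it is defined in any smooth conformal metric. We use the following parts of \cite[Theorems 4.1, 4.2 and 5.1]{Z}.

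\begin{Proposition}[Zhan]\label{Prop-Zhan}
There are reversible $\sigma$-finite measures $\mu^1_z=z+\mu^1_0$ on loops rooted at $z\in\C$, and $\mu^0$ on unrooted loops. They are carried by non-degenerate loops that can be parametrized by $\M_\gamma$, and satisfy the following.
\begin{enumerate}[label=(\roman*)]
\item Let $T$ be the time at which the loop closes, and $\tau$ a nontrivial stopping time. Then
\[ \mu^1_z|_{\{\tau<T\}}=\K_\tau(\mu^1_z|_{\{\tau<T\}})(d\beta)\oplus\mu^\#_{D_\beta}. \]
Here $D_\beta$ is the component of $\ha\C\sem\beta$ in which the tip and the root determine prime ends, and the SLE runs from the former to the latter.
\item $\mu^1_0(\diam>r)=Cr^{d-2}$ with $C\in(0,\infty)$. Any measure on non-degenerate loops rooted at $0$ that satisfies (i), and is finite on $\{\diam>r\}$ for all $r>0$, is a multiple of $\mu^1_0$.
\item $\int\M_\gamma(dw)\,\mu^1_0(d\gamma)=|w|^{2d-4}A(dw)$, and $\mu^0(d\gamma)\M_\gamma(dz)=\mu^1_z(d\gamma)A(dz)$.
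\item If $W$ is a M\"obius map fixing $0$, then $W(\mu^1_0)=|W'(0)|^{2-d}\mu^1_0$.
\item For a bounded domain $U$, define $\mu^1_{U;z}$ and $\mu^0_U$ by weighting $\mu^1_z$ and $\mu^0$ by ${\bf 1}_{\{\gamma\subset U\}}\exp(\frac\cc2\Lambda_{\ha\C}(\gamma,U^c))$. If $W$ maps $U$ conformally onto a bounded domain $V$, then $W(\mu^1_{U;z})=|W'(z)|^{2-d}\mu^1_{V;W(z)}$ and $W(\mu^0_U)=\mu^0_V$.
\end{enumerate}
\end{Proposition}

\subsection{A crossing estimate}
Let $\gamma$ be a chordal SLE$_\kappa$ in $\HH$ from $0$ to $\infty$. Let $z_1,\dots,z_k\in\HH$ be distinct, and $l_j=\dist(z_j,\{0,z_1,\dots,z_{j-1}\})$. Since the boundary exponent $8/\kappa-1$ is at least $2-d$, the estimate \cite[Theorem 1.1]{RZ} implies
\begin{equation}\label{multi}
\PP[\dist(z_j,\gamma)\le r_j,\ 1\le j\le k]\le C_k\prod_{j=1}^k(r_j/l_j)^{2-d}.
\end{equation}

\begin{Lemma}\label{Lem-cross}
Given $\ell,p>0$ and $L>1$, there is $C$ with the following property. Let $R_1,\dots,R_n$ be disjoint quadrilaterals of length at least $\ell$ in $\HH\cap\{1/L\le|z|\le L\}$. Then the probability that, for every $j$, $\gamma$ meets every path in $R_j$ joining its two sides is at most $Cn^{-p}$.
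\end{Lemma}
\begin{proof}
Let $z_j\in R_j$ be the image of the center of the rectangle, and $\rho_j=\dist(z_j,\pa R_j)$. Each side has harmonic measure at least $p_0(\ell)>0$ from $z_j$. By Beurling's estimate, there is $M=M(\ell)$ such that Brownian motion from $z_j$ leaves $B(z_j;M\rho_j)$ before leaving $R_j$ with probability less than $p_0$. So some path joining the two sides lies in $B(z_j;M\rho_j)$. On our event $\gamma$ thus meets all these discs, while the discs $B(z_j;\rho_j)$ are disjoint.

If some $\rho_j\le n^{-p/(2-d)}$, apply (\ref{multi}) with $k=1$. Otherwise the radii occupy $O(\log n)$ dyadic scales. For large $n$, at least $n^{1/2}$ of them then lie in one interval $[\rho,2\rho]$. By comparing areas, a disc of radius $n^{1/8}\rho$ contains at most $4n^{1/4}$ of the corresponding centers. For fixed $k$ and large $n$, we can therefore choose $k$ of these centers successively with all $l_j\ge n^{1/8}\rho$. Now (\ref{multi}) gives the bound $C_k(2Mn^{-1/8})^{k(2-d)}$, and we take $k\ge8p/(2-d)$.
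\end{proof}

\section{Chordal SLE Under Local Conformal Distortion}\label{Sec-distortion}
We shall compare SLE in two domains that are identified only near the curve. The comparison is the computation of \cite[Section 5]{LSW}. Related statements are in \cite[Section 3.2]{Dub-GFF} and, for $\kappa\in(4,8)$, in \cite[Proposition A.3]{Z}. We record the form that we need.

Let $(D;a,b)$ and $(D';a',b')$ be simply connected bordered surfaces with two marked border points. Let $W$ be a conformal map from a relatively open set $U\subset\lin D$ onto a relatively open set $U'\subset\lin{D'}$, with $W(U\cap\pa D)=U'\cap\pa D'$ and $W(a)=a'$. The set $U$ need not be simply connected or contain $b$.

For a Loewner curve $\gamma:[0,T]\to\lin D$, call $t<T$ \emph{good} if the following hold: $\gamma[0,t]\subset U$, its image is a proper initial segment of a Loewner curve in $(D';a',b')$, and for each $s\le t$, $W$ maps a neighborhood of the tip in $D_s$ onto a neighborhood of the tip in $D'_s$. Call $T$ good if all earlier times are good, $b\in U$, and $W(b)=b'$.

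\begin{Proposition}\label{Prop-local}
Let $\tau\le T$ be a stopping time. Then $W$ maps the measure
\begin{equation}\label{local}
{\bf 1}_{\{\tau\text{ is good}\}}\Big(\frac{H_D(a,b)}{H_{D_\tau}(a_\tau,b)}\Big)^h e^{\frac\cc2m_D(\beta,D\sem U)}\cdot\K_\tau(\mu^\#_{D;a\to b})(d\beta)
\end{equation}
to the measure defined in the same way from $D'$, $W^{-1}$ and the corresponding stopping time. On $\{\tau=T\}$ the denominator is omitted.
\end{Proposition}
\begin{proof}
Take both triples to be $(\HH;0,\infty)$, and first consider $\{\tau<T\}$. The good times before $T$ form an interval $[0,T_0)$. Let $g_t$ and $\lambda_t$ be the Loewner maps and driving function of $\gamma$. Let $\ha g_t$ be the Loewner map of $W(\gamma[0,t])$, and $W_t=\ha g_t\circ W\circ g_t^{-1}$.

The map $g_t^{-1}(w)$ is jointly continuous in $t$ and $w\in\lin\HH$. So, locally uniformly in $t<T_0$, a half-disc of fixed radius around $\lambda_t$ is mapped into a compact part of $U\sem W^{-1}(\infty)$. Its image under $W\circ g_t^{-1}$ is connected, misses $W(\gamma[0,t])$, and meets $D'_t$ because $t$ is good. It therefore lies in $D'_t$. By reflection, $W_t$ is conformal in a disc around $\lambda_t$ and depends continuously on $t$, also at the times when $\gamma$ swallows a region.

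These are the only facts used in the computation of \cite[Section 5]{LSW}. It shows that the image curve is driven by $W_t(\lambda_t)$, with capacity time $\int_0^tW_s'(\lambda_s)^2ds$, and that
\[ M_t=W_t'(\lambda_t)^h\exp\Big(-\frac\cc6\int_0^t\mathcal SW_s(\lambda_s)\,ds\Big),\qquad t<T_0, \]
is a local martingale, where $\mathcal S$ is the Schwarzian derivative. After weighting by $M$, the driving function of the image is $\sqrt\kappa$ times a Brownian motion in its own capacity time. The decomposition of Brownian loops into bubbles at the tip (\cite{LW}) gives
\[ \frac13\int_0^t\mathcal SW_s(\lambda_s)\,ds=m_{D'}(W(\gamma[0,t]),D'\sem U')-m_D(\gamma[0,t],D\sem U). \]
Since $W_t'(\lambda_t)=H_{D'_t}/H_{D_t}$, the ratio of the weight in (\ref{local}) to its counterpart is $M_\tau/M_0$. We apply Girsanov's theorem up to the first time at which $t=n$ or $M_t\notin(1/n,n)$, and let $n\to\infty$. This exhausts the good times before $T$, because $M$ is positive and continuous on $[0,T_0)$.

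It remains to treat complete curves. Fix a half-disc $N$ at $b$ whose closure lies in $U$, and apply the first part at the capacity time $j$. If $\kappa>4$, then almost surely $D_j\subset N$ for large $j$ (\cite{RS}). On that event $W(D_j)=D'_j$, and the continuations correspond by conformal invariance. If $\kappa\le4$, then for large $j$ the continuation $\eta$ stays in the component $N_j$ of $N\cap D_j$ adjacent to $b$. This component is simply connected, so the restriction formula of \cite{LSW,LW} applies:
\[ H_{N_j}^h\,\mu^\#_{N_j}={\bf 1}_{\{\eta\subset N_j\}}e^{\frac\cc2m_{D_j}(\eta,D_j\sem N_j)}\cdot H_{D_j}^h\,\mu^\#_{D_j}. \]
The same formula holds for $W(N_j)\subset D'_j$, and the loops inside $U$ contribute equally to both. Letting $j\to\infty$ finishes the proof.
\end{proof}

\section{Chordal SLE in Bordered Riemann Surfaces}\label{Sec-chordal}
Let $S$ be a bordered finite surface, and let $a\ne b\in\pa S$ be equipped with boundary coordinates. If $\kappa>4$, we assume that $a$ and $b$ lie on the same border circle $\Gamma$.

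\begin{Definition}\label{Def-chordal}
A \emph{chart} is a connected relatively open set $U\subset\lin S$ containing $a$ and $b$, together with a conformal embedding into a closed disc $\lin D$ under which $U\cap\pa S$ is the preimage of $\pa D$. If $\kappa>4$, we require that $U\cap\pa S=\Gamma$. We identify $U$ with its image. The \emph{chordal SLE$_\kappa$ measure} $\mu_{S;a\to b}$ is carried by the Loewner curves that lie in some chart, and on the curves in $U$ it equals
\begin{equation}\label{def-chordal}
H_D(a,b)^h\exp\Big(\frac\cc2\big[m_D(\gamma,D\sem U)-m_S(\gamma,S\sem U)\big]\Big)\cdot\mu^\#_{D;a\to b}(d\gamma).
\end{equation}
Its total mass is denoted by $Z_S(a,b)$.
\end{Definition}

The bracket in (\ref{def-chordal}) does not change when $U$ is shrunk around $\gamma$, and Proposition \ref{Prop-local} shows that (\ref{def-chordal}) does not depend on the embedding. Since countably many charts suffice, the measure is well defined. For $\kappa\le4$, every simple crosscut lies in a simply connected chart, and we recover the measure of \cite{Law,Dub-loc,AB}. For $\kappa>4$, Koebe's uniformization of planar surfaces shows that $\gamma$ lies in a chart exactly when it avoids $\pa S\sem\Gamma$ and $\gamma\cup\Gamma$ has a planar neighborhood. For planar $S$ we then recover the measure of \cite[Appendix A]{Z}, multiplied by $H_D^h$.

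\begin{Theorem}[Chordal curves]\label{Thm-chordal}
Let $\kappa\in(0,8)$.
\begin{enumerate}[label=(\roman*)]
\item We have $0<Z_S(a,b)<\infty$. Thus $\mu^\#_{S;a\to b}:=\mu_{S;a\to b}/Z_S(a,b)$ is a conformally invariant probability measure.
\item For any stopping time $\tau$, let $\nu=\K_\tau(\mu_{S;a\to b}|_{\{\tau<T\}})$. Then $\mu_{S;a\to b}|_{\{\tau<T\}}=\nu\oplus\mu^\#_{S_\tau;a_\tau\to b}$. On the segments $\beta$ contained in a chart $U$,
\begin{equation}\label{stopped}
\nu(d\beta)=H_D^h\,\frac{Z_{S_\tau}}{H_{D_\tau}^h}\,e^{\frac\cc2[m_D(\beta,D\sem U)-m_S(\beta,S\sem U)]}\cdot\K_\tau(\mu^\#_D|_{\{\tau<T\}})(d\beta).
\end{equation}
\end{enumerate}
\end{Theorem}

We prove two bounds for $Z_S$. We keep track of the constants, since Section \ref{Sec-loop} needs the bounds uniformly over a family of surfaces.

Let $\pi:\Omega\to S$ be the universal covering, and fix a lift $\til a$ of $a$. A homotopy class $\alpha$ of paths from $a$ to $b$ determines a lift $\til b$ of $b$. Put $H_\alpha=H_\Omega(\til a,\til b)$, in the lifted coordinates.

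\begin{Proposition}\label{Prop-class}
Let $\kappa\le6$, and let $(\Sigma,\eps)$ be a frame for $S$. There is $C=C(\kappa,\Sigma,\eps)$ such that $\mu_{S;a\to b}(\alpha)\le CH_\alpha^h$ for every homotopy class $\alpha$.
\end{Proposition}
\begin{proof}
Fix a chart $U\subset\lin D$, and consider Loewner curves $\gamma\subset U$ of class $\alpha$. Let $\tau_0=0$. Let $\tau_{k+1}$ be the first time after $\tau_k$ at which $\gamma$ is at distance $\eps$ from $\gamma(\tau_k)$ in $\Sigma$, or $T$ if there is no such time. By continuity there is a first $n$ with $\tau_n=T$. For $k<n$, let $\sigma_k=\gamma|_{[\tau_k,\tau_{k+1}]}$, and write $S_k=S_{\tau_k}$ and $D_k=D_{\tau_k}$.

Let $\Omega_k$ be the component of $\pi^{-1}(S_k)$ adjacent to $\til b$. Every lift of $\gamma[0,\tau_k]$ is attached to $\pa\Omega$. So $\Omega_k$ is simply connected, and is the universal covering of $S_k$. The lift of $\gamma$ from $\til a$ ends at $\til b$, and hence its part after $\tau_k$ is a Loewner curve in $\Omega_k$. Let $\til\sigma_k$ be the corresponding lift of $\sigma_k$. For $k<n-1$, let $\Omega_k'$ be the component of $\Omega_k\sem\til\sigma_k$ adjacent to $\til b$. Thus $\Omega'_k$ is obtained by removing one lift of $\sigma_k$, and $\Omega_{k+1}$ by removing all of them.

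Consider the points of $\lin{S_k}$ whose image in $\Sigma$ is at distance less than $2\eps$ from $\gamma(\tau_k)$, and let $V_k$ be the component of this set that contains $\sigma_k$. By (\ref{sc}), $V_k$ is simply connected. So it lifts homeomorphically to a neighborhood $\til V_k$ of $\til\sigma_k$, which meets no other lift of $\sigma_k$. It follows that the domains $\Omega_{k+1}\subset\Omega'_k$ agree near the tip and near $\til b$. Therefore
\begin{equation}\label{mono}
H_{\Omega_{k+1}}\le H_{\Omega_k'},\qquad k<n-1,
\end{equation}
where all kernels are evaluated at the current tip and the target.

Let $O_k$ be the component containing $\sigma_k$ of the part of $V_k$ that lies over $U$. It is a common relatively open subset of $\lin{S_k}$, $\lin{D_k}$ and $\lin{\Omega_k}$. We sort the Brownian loops in (\ref{def-chordal}) according to the first step that they meet. Loops inside $U$ cancel between $S$ and $D$, so
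\[ m_D(\gamma,D\sem U)-m_S(\gamma,S\sem U)=\sum_{k<n}\big[m_{D_k}(\sigma_k,O_k^c)-m_{S_k}(\sigma_k,O_k^c)\big]. \]
Write $\mu^\#_{D_k}(d\sigma_k)$ for the law of one step, and set $H_{D_n}=H_{\Omega'_{n-1}}=1$. By the CMP in $D$, the measure (\ref{def-chordal}) equals
\[ \prod_{k<n}\Big(\frac{H_{D_k}}{H_{D_{k+1}}}\Big)^he^{\frac\cc2[m_{D_k}(\sigma_k,O_k^c)-m_{S_k}(\sigma_k,O_k^c)]}\,\mu^\#_{D_k}(d\sigma_k). \]
Given the first $k$ steps, we apply Proposition \ref{Prop-local} to the identification of $O_k\subset\lin{D_k}$ with $O_k\subset\lin{\Omega_k}$. Each step of a curve of class $\alpha$ ends at a good time, because the tips in both domains correspond to the tip in $S$. Hence, on curves of class $\alpha$ in $U$,
\begin{equation}\label{product}
\mu_{S;a\to b}(d\gamma)=\prod_{k<n}\Big(\frac{H_{\Omega_k}}{H_{\Omega'_k}}\Big)^he^{\frac\cc2e_k}\,\mu^\#_{\Omega_k}(d\til\sigma_k),
\qquad e_k:=m_{\Omega_k}(\til\sigma_k,\til V_k^c)-m_{S_k}(\sigma_k,V_k^c).
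\end{equation}
In $e_k$ we have replaced $O_k$ by $V_k$, which is allowed because the loops inside $V_k$ cancel. Since $h\ge0$, (\ref{mono}) shows that the product of the Poisson kernel factors is at most $H_{\Omega_0}^h=H_\alpha^h$.

We now bound the errors. Let $E_k$ be the set of loops in $S_k$ that meet $\sigma_k$ and leave $V_k$. Let $n_k(\omega)$ be the number of closed lifts of $\omega$ to $\Omega_k$ that meet $\til\sigma_k$. By (\ref{cover}),
\[ e_k=\int_{E_k}(n_k-1)\,d\lp_S. \]
A path in $S_k$ from $\sigma_k$ to $V_k^c$ has diameter at least $\eps$, so $J\ge1$ on $E_k$. If $n_k(\omega)\ge2$, a fixed lift of $\omega$ visits $n_k(\omega)$ different lifts of $\sigma_k$. Between two such visits $\omega$ leaves $V_k$, so $n_k\le J$. Thus $|n_k-1|\le J$ on $E_k$. The sets $E_k$ are disjoint, because a loop in $S_k$ misses all earlier steps. By Lemma \ref{Lem-BL},
\[ \sum_{k<n}|e_k|\le\int J\,d\lp_S\le C(\Sigma,\eps). \]

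Finally, $\Omega_k$ and its tip are determined by $\alpha$ and the first $k$ steps. So the probability kernels $\mu^\#_{\Omega_k}(d\til\sigma_k)$ form a rule for sampling the steps one after another, which does not refer to the chart. (The sampling is abandoned if the next kernel is undefined.) The outcomes that reach $\til b$ define a measure $P_\alpha$ of mass at most one. We have shown that $\mu_{S;a\to b}\le CH_\alpha^hP_\alpha$ on the curves of class $\alpha$ in each chart. Since countably many charts suffice, this holds on the whole class.
\end{proof}

If $S$ is a disc, then $Z_S=H_S^h$. Suppose from now on that $r:=1-\chi(S)\ge1$. A \emph{cut system} is a family of disjoint closed quadrilaterals $R_1,\dots,R_r\subset\lin S\sem\{a,b\}$, each meeting $\pa S$ exactly in its two sides, whose complement is connected and simply connected. Let $\ell>0$ be a lower bound for their lengths. Let $\delta>0$ be such that the coordinate half-discs of radius $\delta$ at $a$ and $b$ are disjoint from each other and from the $R_i$.

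In any covering of $S$, the lifts of the complement and the lifts of the $R_i$ are the vertices and edges of a graph, which is homotopy equivalent to the covering. For $\Omega$ this graph is a tree. Let $|\alpha|$ be the distance in the tree between the vertices containing $\til a$ and $\til b$.

\begin{Lemma}\label{Lem-count}
We have $H_\alpha\le16\,\delta^{-2}e^{-\pi\ell|\alpha|}$. Among the classes with $|\alpha|=n$, at most $(n+2)^{(2r+2)^2}$ have positive $\mu_{S;a\to b}$ measure.
\end{Lemma}
\begin{proof}
Take $(\Omega;\til a,\til b)=(\HH;0,\infty)$. Let $f_a,f_b$ be the lifts of the two coordinate half-discs. By reflection and Koebe's $1/4$ theorem, their images contain $\HH\cap\{|z|<r_1\}$ and $\HH\cap\{|z|>r_2\}$, where $r_1=\delta|f_a'(0)|/4$ and $1/r_2=\delta|(1/f_b)'(0)|/4$. Thus $H_\alpha=16\,\delta^{-2}r_1/r_2$. Every path joining these two sets crosses $|\alpha|$ fixed disjoint quadrilaterals from end to end. The serial rule for extremal length gives $\frac1\pi\log(r_2/r_1)\ge\ell|\alpha|$, which is the first claim.

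A class of positive measure contains a simple arc. This is clear for $\kappa\le4$, and for $\kappa>4$ it follows by approximating with simple arcs in a chart (Section \ref{Sec-symbols}). Now we count as in \cite{BS}. Shrink each $R_i$ to a crosscut. After removing bigons by an isotopy (\cite[Section 1.2]{FM}), the simple arc meets these cuts exactly $n$ times. Cutting along them leaves $n+1$ disjoint chords in a polygon. Their end points lie at $a$, at $b$, or on the $2r$ edges coming from the cuts. Since the chords are disjoint, the number of chords joining each pair of these $2r+2$ objects determines the arc up to isotopy.
\end{proof}

For $\kappa<6$ we have $h>0$, so summing Proposition \ref{Prop-class} over $\alpha$ gives
\begin{equation}\label{bound1}
Z_S(a,b)\le C(\kappa,\Sigma,\eps,r,\ell)\,\delta^{-2h}.
\end{equation}

For $\kappa\ge6$ we also fix a collar: a neighborhood $N$ of $\Gamma$, with a conformal coordinate $w$ onto $\{1\le|w|<1+\vartheta\}$, such that each component of each $R_i\cap N$ contains a side of $R_i$. This can be arranged by taking the $R_i$ radial near $\Gamma$. We use $\log w$ to define the coordinates at $a$ and $b$.

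\begin{Proposition}\label{Prop-large}
For $\kappa\in[6,8)$, we have $Z_S(a,b)\le C(\kappa,\Sigma,\eps,r,\ell,\vartheta)\,|w(a)-w(b)|^{-2h}$.
\end{Proposition}
\begin{proof}
For a curve $\gamma$ in a chart, let $G=G(\gamma)$ be the image of $\pi_1(\gamma\cup\Gamma,a)$ in $\pi_1(\lin S,a)$. Since $\gamma\cup\Gamma$ is a locally connected continuum, $G$ is also the image of the fundamental group of any sufficiently thin connected neighborhood of it. Take such a neighborhood that is a compact planar subsurface, and fill in those components of its complement that are discs. We obtain a compact planar subsurface $P$ whose fundamental group injects, with image $G$.

Let $S_G$ be the covering associated with $G$. Then $P$ lifts homeomorphically, and $S_G$ is obtained from the lift by attaching annuli, so it is planar. In the graph of $S_G$, let the \emph{core} be the union of the reduced closed paths at the base vertex. It is finite because $G$ is finitely generated. Let $n(G)$ be its number of edges.

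We claim that at most $(2n+1)^{4r^2}$ of these groups have $n(G)=n$. The pieces forming the core make up a compact subsurface onto which $\lin{S_G}$ deformation retracts, and its boundary runs along each of the $n$ quadrilaterals twice. Its boundary curves are freely homotopic to those of $P$, as both families represent the ends of $S_G$. So after an isotopy, the multicurve $\pa P\sem\Gamma$ meets the cuts at most $2n$ times. Counting chords as in Lemma \ref{Lem-count} leaves at most $(2n+1)^{4r^2}$ possibilities for it. The multicurve determines $P$, as the complementary piece containing $\Gamma$, and hence determines $G$. This proves the claim.

Now fix $G$. Embed $S_G$ conformally in $\D$ so that the closed lift of $\Gamma$ at the base point goes to $\pa\D$, and the lifted collar $\til N$ omits $0$. In the coordinate $w$ the embedding extends by reflection to $\{(1+\vartheta)^{-1}<|w|<1+\vartheta\}$. The univalent maps of this annulus that omit $0$ and $\infty$ and preserve the unit circle form a compact family. Hence, with constants depending only on $\vartheta$,
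\begin{equation}\label{collar}
H_\D(a,b)\asymp|w(a)-w(b)|^{-2},\qquad \D\sem\til N\subset\{|z|\le r_0\}\ \text{ for some }r_0<1.
\end{equation}

Suppose $G(\gamma)=G$. A thin neighborhood $U$ of $\gamma\cup\Gamma$ lifts to $\til U\subset\lin\D$, and this is a chart. A contractible loop in $S$ that meets $\gamma$ and leaves $U$ has a lift that meets $\til\gamma$ and leaves $\til U$. By (\ref{cover}), (\ref{sc}) and Lemma \ref{Lem-BL},
\[ m_S(\gamma,S\sem U)-m_\D(\til\gamma,\D\sem\til U)\le\lp_S(J\ge1)\le C. \]
Since $\cc\le0$, (\ref{def-chordal}) shows that the lift of $\mu_{S;a\to b}|_{\{G(\gamma)=G\}}$ is at most $CH_\D^h\,\mu^\#_{\D;a\to b}$.

Every element of $G$ is represented by a closed path in $\til\gamma\cup\pa\D$. So this set crosses every quadrilateral of the core from end to end. At most $2r$ lifted quadrilaterals meet $\til N$. The other quadrilaterals of the core lie in $\{|z|\le r_0\}$ and are crossed by $\til\gamma$ itself. Map $(\D;a,b)$ onto $(\HH;0,\infty)$, sending $0$ to a point of modulus one. Then $\{|z|\le r_0\}$ is mapped into $\{1/L\le|z|\le L\}$ with $L=L(r_0)$. By Lemma \ref{Lem-cross} and (\ref{collar}), for every $p$,
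\[ \mu_{S;a\to b}(G(\gamma)=G)\le C_p\,|w(a)-w(b)|^{-2h}(1+n(G))^{-p}. \]
We take $p=4r^2+2$ and sum over $G$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-chordal}]
(i) Finiteness follows from (\ref{bound1}) and Proposition \ref{Prop-large}. Positivity holds because SLE in $D$ stays in a given chart with positive probability.

(ii) Let $\nu_U$ be the right-hand side of (\ref{stopped}). The component of $U\sem\beta$ adjacent to $b$, with its border, is a chart for $(S_\tau;a_\tau,b)$ embedded in $\lin{D_\tau}$. We split the loops in (\ref{def-chordal}) according to whether they meet $\beta$, and use the CMP in $D$. This gives
\[ \mu_{S;a\to b}|_{\{\tau<T,\ \gamma\subset U\}}=\nu_U(d\beta)\oplus{\bf 1}_{\{\eta\subset U\}}\mu^\#_{S_\tau}(d\eta). \]
By Proposition \ref{Prop-local}, the measures $\nu_U$ are the restrictions of one measure $\nu_*$. So $\mu_{S;a\to b}|_{\{\tau<T\}}$ agrees with $\nu_*\oplus\mu^\#_{S_\tau}$ on the curves that lie in charts.

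It remains to check that $\beta\oplus\eta$ lies in a chart of $S$ whenever $\beta$ does and $\eta$ lies in a chart of $S_\tau$. For $\kappa\le4$ it is a simple crosscut. For $\kappa>4$, let $\Gamma_\tau$ be the border circle of $S_\tau$ containing $b$. Take thin planar neighborhoods of $\beta\cup\Gamma$ in $\lin S$ and of $\eta\cup\Gamma_\tau$ in $\lin{S_\tau}$ that overlap exactly in a collar of $\Gamma_\tau$. Their union consists of two planar surfaces glued along one circle, and so is planar. Hence the two measures are equal, and $\nu=\nu_*$.
\end{proof}

\section{SLE Loop Measures in Finite Riemann Surfaces}\label{Sec-loop}
Let $S$ be a finite surface with a smooth conformal metric. A \emph{loop chart} is a domain $U\subset S$ whose complement contains a disc, together with a conformal map $\phi$ from $U$ onto a bounded domain of $\C$. We identify $U$ with $\phi(U)$. For a non-degenerate continuum $K\subset U$, put
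\[ \psi(K)=\exp\Big(\frac\cc2\big[\Lambda_{\ha\C}(K,\ha\C\sem U)-\Lambda_S(K,S\sem U)\big]\Big). \]
We define $\mu^1_{S;z}$ and $\mu^0_S$ to be the measures carried by the loops that lie in some loop chart, and given on the loops in $U$ by
\begin{equation}\label{def-loop}
\mu^1_{S;z}=|\phi'(z)|^{2-d}\,\psi\cdot\mu^1_{\phi(z)},\qquad \mu^0_S=\psi\cdot\mu^0.
\end{equation}
By (\ref{Lambda1}), $\psi$ does not change when $U$ is shrunk. By Proposition \ref{Prop-Zhan} (v), the measures do not depend on $\phi$. Countably many loop charts suffice, so both measures are well defined, nonzero and $\sigma$-finite.

If an initial segment $\beta$ of a loop lies in a loop chart, let $S_\beta$ be the component of $S\sem\beta$ that agrees with $D_\beta$ near $\pa D_\beta$. It is a bordered finite surface, in which the tip and the root lie on one border circle. Let $\mu^\#_{S_\beta}$ be the law of chordal SLE$_\kappa$ from the tip to the root, which exists by Theorem \ref{Thm-chordal}.

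\begin{Theorem}[Rooted loops]\label{Thm-loop}
Let $\kappa\in(0,8)$, let $S$ be a finite surface, and let $z\in S$.
\begin{enumerate}[label=(\roman*)]
\item For every nontrivial stopping time $\tau$,
\[ \mu^1_{S;z}|_{\{\tau<T\}}=\K_\tau(\mu^1_{S;z}|_{\{\tau<T\}})(d\beta)\oplus\mu^\#_{S_\beta}. \]
This includes the assertion that $\mu^\#_{S_\beta}$ is defined for almost every $\beta$.
\item We have $\mu^0_S(d\gamma)\M_\gamma(dz)=\mu^1_{S;z}(d\gamma)A(dz)$. If loops are parametrized periodically by Minkowski content, starting from the root, then $\int_S\mu^1_{S;z}A(dz)$ is invariant under $\gamma\mapsto\gamma(s+\cdot)$ for every $s\in\R$.
\item The measure $\mu^1_{S;z}$ is invariant under time reversal.
\item If $f$ maps $S$ conformally onto $S'$, then $f(\mu^1_{S;z})=|f'(z)|^{2-d}\mu^1_{S';f(z)}$.
\item For every $r>0$, $\mu^1_{S;z}(\diam>r)$ and $\mu^1_{S;z}(\Cont>r)$ are finite.
\item Let $\mu'$ be a measure on non-degenerate loops in $S$ rooted at $z$. If $\mu'$ satisfies (i), and $\mu'(\diam>r)<\infty$ for every $r>0$, then $\mu'=c\,\mu^1_{S;z}$ for some $c\in[0,\infty)$.
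\end{enumerate}
\end{Theorem}

\begin{Corollary}[Unrooted loops]\label{Cor-unrooted}
For every $r>0$ and compact set $F\subset S$, the loops of diameter $>r$ that meet $F$ have finite $\mu^0_S$ measure. In particular, if $S$ is closed, the non-contractible loops have finite total mass.
\end{Corollary}

\begin{Remark}
In a flat torus, (ii) and (iv) show that $\mu^1_{S;0}$ is invariant under $\gamma\mapsto\gamma(s+\cdot)-\gamma(s)$. This is the form that space-time homogeneity takes in \cite{Z}.
\end{Remark}

\begin{Remark}
A Riemann surface with finitely generated fundamental group is a finite surface with finitely many points removed. Neither Brownian loops nor SLE loops see these points, so Theorem \ref{Thm-loop} covers all such surfaces. For closed $S$, a different normalization of $\Lambda_S$ is proposed in \cite[Section 5]{Z}, under the hypothesis that a certain limit exists. When it does, the two normalizations differ by an additive constant, and the loop measures differ by a constant factor.
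\end{Remark}

The proofs use the following uniform version of Theorem \ref{Thm-chordal} (i).

\begin{Lemma}\label{Lem-uniform}
There is an absolute constant $R$ with the following property. Let $U$ be a loop chart identified with $B(0;R)$, whose coordinate extends to a neighborhood of the closed disc. Then there is $C$ such that
\[ C^{-1}\le\psi(\beta)\le C,\qquad C^{-1}\le Z_{S\sem K}(a,b)/H_{\ha\C\sem K}(a,b)^h\le C \]
whenever $\beta$ is a curve in $\lin{B(0;4)}$ of Euclidean diameter at least one, $K$ is the union of $\beta$ with its bounded complementary components, and $a\ne b$ are prime ends of $\ha\C\sem K$.
\end{Lemma}
\begin{proof}
By (\ref{Lambda2}),
\begin{equation}\label{psi}
\Lambda_S(\beta,S\sem U)=\Lambda_S(\lin{B(0;4)},S\sem U)-m_{S\sem\beta}(\lin{B(0;4)},S\sem U),
\end{equation}
and the same holds in $\ha\C$. So Lemma \ref{Lem-BL} gives the bounds for $\psi$. The other bounds are trivial if $S$ is the sphere, and we suppose that it is not.

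Let $f$ map $\{|w|>1\}$ conformally onto $\C\sem K$, fixing $\infty$. By the area theorem, $f(w)=qw+O(1)$ and $f'(w)=q+O(|w|^{-2})$ for $|w|\ge2$, with $|q|\in[1/4,4]$ and absolute constants. On one large annulus we interpolate between $f$ and $qw$ with a cutoff function. On a larger one we interpolate between $qw$ and $w$ by a radial stretch and a twist. If $R$ is large, this gives a quasiconformal map $\Phi$ from $S\sem\lin\D$ onto $S\sem K$, with dilatation bounded by an absolute constant. It equals $f$ on $\{1<|w|<3\}$ and the identity outside $B(0;R/2)$.

Fix a cut system in $S\sem\lin\D$ that meets $\{1\le|w|<2\}$ only in full radial sectors, of total angle less than $\pi/2$. After composing $f$ with a rotation, we may assume that $f^{-1}(a)$ and $f^{-1}(b)$ are at least a fixed distance from these sectors. The image of the cut system under $\Phi$ is then a cut system for $(S\sem K;a,b)$, with collar coordinate $w=f^{-1}$. The parameters $r,\ell,\vartheta$ do not depend on $(K;a,b)$, and we can take $\delta$ to be a fixed multiple of $|w(a)-w(b)|$. One frame serves for all $K$. Since $H_{\ha\C\sem K}(a,b)=|w(a)-w(b)|^{-2}$, the upper bound follows from (\ref{bound1}) and Proposition \ref{Prop-large}.

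For the lower bound, use the chart $U\sem K\subset\ha\C\sem K$, and keep only the curves that stay in $\{|w|\le2\}$. For them the bracket in (\ref{def-chordal}) is bounded, by Lemma \ref{Lem-BL}. It remains to see that SLE avoids $\{|w|>2\}$ with probability bounded below. This set is a hyperbolic ball of fixed radius, and in $(\HH;0,\infty)$ we may scale its center to have modulus one. When the center is close to $\R$, the ball is hit with probability at most $1/2$ by (\ref{multi}). The other positions lie in a fixed compact subset of $\HH$, which SLE avoids with positive probability.
\end{proof}

\begin{proof}[Proof of Theorem \ref{Thm-loop}]
(i) For an initial segment $\beta$ in a loop chart $U$, put
\[ \Psi(\beta)=\psi(\beta)\,Z_{S_\beta}/H_{D_\beta}^h. \]
The set $U\cap D_\beta$, together with the border of $D_\beta$, is a chart for $S_\beta$. If $\eta\subset U$ continues $\beta$, then (\ref{Lambda2}) shows that $\psi(\beta\oplus\eta)/\psi(\beta)$ is the exponential factor in (\ref{def-chordal}) for this chart. By Proposition \ref{Prop-Zhan} (i),
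\[ \mu^1_{S;z}|_{\{\tau<T,\ \gamma\subset U\}}=\nu_U(d\beta)\oplus{\bf 1}_{\{\eta\subset U\}}\mu^\#_{S_\beta}(d\eta), \]
where
\begin{equation}\label{stopped-loop}
\nu_U=|\phi'(z)|^{2-d}\,{\bf 1}_{\{\beta\subset U\}}\Psi\cdot\K_\tau(\mu^1_{\phi(z)}|_{\{\tau<T\}}).
\end{equation}
The continuation has positive probability of staying in any given neighborhood of $\beta$. Restricting to that event shows that the measures $\nu_U$ agree on overlaps. So they are the restrictions of one measure $\nu$. As in the proof of Theorem \ref{Thm-chordal} (ii), $\nu\oplus\mu^\#_{S_\beta}$ is carried by loops with a planar neighborhood. Hence it equals $\mu^1_{S;z}|_{\{\tau<T\}}$. This proves (i), and shows that (\ref{stopped-loop}) is the measure of the stopped loop on $\{\beta\subset U\}$.

(ii) In a loop chart, the content measure and the area in the metric of $S$ are the Euclidean ones weighted by $|\phi'|^{-d}$ and $|\phi'|^{-2}$, respectively. So the identity follows from (\ref{def-loop}) and Proposition \ref{Prop-Zhan} (iii). It says that, given the unrooted loop, the root is placed according to Lebesgue measure on the time circle $\R/\Cont(\gamma)\Z$. That measure is invariant under shifts.

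(iii, iv) Reversibility follows from that of $\mu^1_z$, because $\psi$ depends only on the trace. Covariance follows from (\ref{def-loop}) and the conformal invariance of $\Lambda_S$.

(v) Take $U$ as in Lemma \ref{Lem-uniform}, centered at $z$, and so small that its diameter in $S$ is less than $r$. For $\rho\le1$, let $\tau_\rho$ be the hitting time of $\pa B(0;\rho)$. At that time $D_\beta$ is almost surely the unbounded component. Indeed, the curve cannot have been separated from $\infty$ earlier, and it does not touch its past at $\tau_\rho$. By Lemma \ref{Lem-uniform}, $\Psi$ is bounded at time $\tau_1$. So (\ref{stopped-loop}) and Proposition \ref{Prop-Zhan} (ii) give
\[ \mu^1_{S;z}(\diam>r)\le\mu^1_{S;z}(\tau_1<T)\le C\mu^1_0(\tau_1<T)<\infty. \]

For the content, it remains to consider the loops with $2^{-k-1}\le\max|\gamma|<2^{-k}$, $k\ge0$, and we may use Euclidean content for them. Formula (\ref{psi}) and the second bound of Lemma \ref{Lem-BL} give $\psi(\gamma)\le(k+2)^C$. By Proposition \ref{Prop-Zhan} (iii) and Markov's inequality, such loops with content $>r$ have $\mu^1_0$ measure at most
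\[ r^{-1}\int_{|w|<2^{-k}}|w|^{2d-4}A(dw)=Cr^{-1}2^{-k(2d-2)}. \]
Since $d>1$, the sum over $k$ of these bounds, multiplied by $(k+2)^C$, converges.

(vi) We keep $U$ and $\tau_\rho$, and write $\K_\rho$ for restricting to $\{\tau_\rho<T\}$ and stopping at $\tau_\rho$. Lemma \ref{Lem-uniform}, in the coordinate rescaled by $\rho$, shows that $\Psi$ is bounded below at time $\tau_\rho$. Hence
\[ \mu''_\rho:=\big(\Psi^{-1}\cdot\K_\rho(\mu')\big)(d\beta)\oplus\mu^\#_{D_\beta} \]
is a finite measure on loops in $\ha\C$. Let $\rho'<\rho$, and let $\beta$ be a segment stopped at $\tau_{\rho'}$. By (\ref{stopped}) and (\ref{Lambda2}),
\[ \K_\rho(\mu^\#_{S_\beta})(d\eta)=\frac{\Psi(\beta\oplus\eta)}{\Psi(\beta)}\cdot\K_\rho(\mu^\#_{D_\beta})(d\eta). \]
Together with the CMP of $\mu'$ at $\tau_{\rho'}$ and that of $\mu^\#_{D_\beta}$ at $\tau_\rho$, this gives $\mu''_{\rho'}|_{\{\tau_\rho<T\}}=\mu''_\rho$. So the measures $\mu''_\rho$ increase as $\rho\downarrow0$ to a measure $\mu''$, which is finite on big loops and satisfies the planar CMP at every $\tau_\rho$.

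A nontrivial stopping time exceeds $\tau_\rho$ for small $\rho$. The CMP of chordal SLE therefore gives the planar CMP of $\mu''$ at all nontrivial stopping times. By Proposition \ref{Prop-Zhan} (ii), $\mu''$ is a multiple of $\mu^1_0$. By (\ref{stopped-loop}), there is then one constant $c$ such that $\K_\rho(\mu')=c\,\K_\rho(\mu^1_{S;z})$ for all $\rho$. Both measures satisfy (i), so $\mu'=c\,\mu^1_{S;z}$ on $\{\tau_\rho<T\}$. We let $\rho\downarrow0$.
\end{proof}

\begin{proof}[Proof of Corollary \ref{Cor-unrooted}]
By compactness, it suffices to consider a chart $U$ as in Lemma \ref{Lem-uniform} and the set $E$ of loops that meet both $\pa B(0;1)$ and $\pa B(0;3)$. Since $\mu^0_S$ does not depend on the metric, we may take the metric to be Euclidean in $U$. For a loop rooted in $\lin{B(0;3)}$, let $Y$ be the reciprocal of the content of its initial segment up to distance one from the root, and let $Y=0$ if it does not get that far.

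A loop in $E$ has an arc $I\subset\lin{B(0;3)}$ whose end points are at distance at least two. If we root the loop at any point of $I$, then $Y\ge1/\Cont(I)$ for the loop or for its reversal. We integrate over $I$, and use Theorem \ref{Thm-loop} (ii, iii), then (\ref{stopped-loop}) and Lemma \ref{Lem-uniform}:
\[ \mu^0_S(E)\le2\int_{|z|\le3}\int Y\,d\mu^1_{S;z}\,A(dz)\le C\int Y\,d\mu^1_0. \]

To bound the last integral, stop the loop when its logarithmic capacity reaches $1/4$. If $Y>0$, this happens no later than the hitting time of $\pa\D$. By the proof of \cite[Theorem 4.1 (vi)]{Z}, the measure of the stopped curve $\beta$ is the law of a stopped whole-plane SLE$_\kappa(2)$, weighted by a multiple of $\sin(X/2)^{1-8/\kappa}$. Here $X\in(0,2\pi)$ has density proportional to $\sin(x/2)^{8/\kappa}$. So the weight lies in $L^p$ for some $p>1$.

When whole-plane SLE$_\kappa(2)$ is parametrized by content, it is self-similar with index $1/d$, and $\diam\gamma[0,1]$ has all positive moments (\cite[Section 3.2]{Holder}). Since $\diam\beta\ge1/4$, it follows that $1/\Cont(\beta)$ has all positive moments. As $Y\le1/\Cont(\beta)$, H\"older's inequality gives $\int Y\,d\mu^1_0<\infty$.
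\end{proof}

\appendix
\section{SLE Loops in Infinitely Connected Domains}
We show that Theorem \ref{Thm-loop} (v) does not extend to all planar domains when $\cc>0$. The example uses the classical fact that many tiny discs can stop Brownian motion while occupying almost no space (\cite{RT}).

\begin{Proposition}\label{Prop-infinite}
Let $\kappa\in(8/3,6)$. There is a domain $U\ni0$, obtained from $\D$ by removing disjoint closed discs that accumulate only at $1$, such that $\mu^1_{U;0}(\diam>1/2)=\infty$.
\end{Proposition}
\begin{proof}
Put $\mu=\mu^1_{\D;0}$. By (\ref{Lambda1}), $\mu^1_{U;0}={\bf 1}_{\{\gamma\subset U\}}e^{\frac\cc2m_\D(\gamma,\D\sem U)}\cdot\mu$. Choose open discs $B_j$ that converge to $1$ and have disjoint closures in $\{1/2<|z|<1\}$. Let $E_j$ be the set of loops that meet $B_j$ and miss $\lin{B_i}$ for all $i\ne j$, and let $p_j=\mu(E_j)$. Then $p_j<\infty$ by Theorem \ref{Thm-loop}. Also $p_j>0$ by the CMP of $\mu^1_0$, because chordal SLE follows a given simple crosscut closely with positive probability.

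Fix $M>2/(2-d)$. Let $F_{j,n}$ be the union of the closed discs of radius $n^{-M}$ that are centered in $n^{-1}\Z^2$ and contained in $B_j$. By Proposition \ref{Prop-Zhan} (ii, iv), the $\mu^1_0$ measure of the loops meeting one such disc is $O(n^{-M(2-d)})$. So $\mu^1_0(\gamma\cap F_{j,n}\ne\emptyset)\to0$ as $n\to\infty$. The same holds for the finite measure $\mu|_{E_j}\ll\mu^1_0$.

On the other hand, a Brownian motion in a compact part of $B_j$ hits $F_{j,n}$ before moving a distance $3/n$ with probability at least $c/\log n$. It therefore travels a fixed distance there without hitting $F_{j,n}$ with probability at most $e^{-c'n/\log n}$. An initial part of a Brownian bridge is absolutely continuous with respect to Brownian motion. So in any family of Brownian loops in $B_j$ of finite mass, the mass of those missing $F_{j,n}$ tends to zero. For $\gamma\in E_j$, the loops in $B_j$ that meet $\gamma$ have infinite mass, since each small dyadic scale contributes at least a constant. Hence $m_\D(\gamma,F_{j,n})\to\infty$.

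Since $\cc>0$, we can choose $n_j$ such that, on a subset of $E_j$ of measure at least $p_j/2$, the loop misses $F_{j,n_j}$ and $e^{\frac\cc2m_\D(\gamma,F_{j,n_j})}\ge j/p_j$. Let $U=\D\sem\bigcup_jF_{j,n_j}$. Then $\mu^1_{U;0}(\diam>1/2)\ge\mu^1_{U;0}(E_j)\ge j/2$ for every $j$.
\end{proof}

\end{document}
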